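# On the Optimal Exponent of the Perfect Phylogeny Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Vlas proved that Perfect Phylogeny, Triangulating Colored Graphs and Triangulating Multicolored Graphs are XALP-complete in the number $k$ of genes or colors. He left the exponent of their running time open, and expected a lower bound of about $n^k$, close to the known $O(n^{k+1})$ algorithm. We give a deterministic algorithm with running time $n^{k-2+O(1/k)}$, so the expected bound fails for all large $k$. For every $k\ge4$, we also give a linear-time reduction from $(k-2)$-Orthogonal Vectors. Under the Orthogonal Vectors hypothesis, the optimal exponent of all three problems is therefore $k-2+O(1/k)$.

## 1 Introduction

Suppose that each of a set of species carries one variant of each of $k$ genes. A perfect phylogeny arranges these species, together with inferred ancestors, in a tree in which the carriers of every variant are connected. Buneman [Bu74] and Kannan and Warnow [KW92] showed that deciding whether such a tree exists is equivalent to triangulating a $k$-colored graph without joining vertices of equal color. The problem is NP-complete [BFW92, St92].

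For $k=3$ there is a linear-time algorithm [BK93]. For every fixed $k$, McMorris, Warnow and Wimer gave an $O(n^{k+1})$ algorithm [MWW94]; see also [AF94]. The closest earlier work is by de Vlas [dV23], who proved XALP-completeness by a reduction that turns a parameter $k$ into $49k+1$ colors. He deduced that the Exponential Time Hypothesis (ETH) excludes time $f(k)n^{o(k)}$. He asked for the remaining gap to be closed, and suggested that the Strong ETH (SETH) should exclude time $f(k)n^{k-\epsilon}$.

In this paper we close the gap up to an additive $O(1/k)$ in the exponent. The upper bound is unconditional. Refutations of ETH and SETH were announced in 2026 (see the accounts in [RW26, UF26]), so we use neither. We state our hardness results as unconditional reductions, and draw consequences from two hypotheses that, to our knowledge, remain open.

We build on several earlier ideas. Two-colored paths that force a linear sweep come from [BFW92, dV23], and the zipper gadgets of [dV23] store values as offsets between paths. Our preprocessing follows [LPPS17], and our use of minimal triangulations follows [BT01]. Matrix products have been used to speed up dynamic programs in, for example, [Va75, BS21], and we schedule some of them as in on-line multiplication [FS74].

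## 2 Definitions and Preliminary Results

Throughout, $k\ge4$ is fixed and $n$ is the input size. Constants may depend on $k$, and $\tilde O$ hides a factor $(\log n)^{O(1)}$. Algorithms are deterministic and run on a word RAM.

> **Perfect Phylogeny (PP)**
> **Input:** A set of species, each a tuple of variants of $k$ genes.
> **Question:** Is there a tree of such tuples that includes all input species and in which the carriers of each variant form a subtree?

> **Triangulating Colored Graphs (TCG)**
> **Input:** A graph $G=(V,E)$ whose vertices are colored with $k$ colors.
> **Question:** Does $G$ have a properly colored triangulated (chordal) supergraph?

In **Triangulating Multicolored Graphs (TMG)** each vertex has a set of colors, and adjacent vertices must have disjoint sets.

**Triangulable Graphs.** We call the yes-instances of TCG *triangulable*. A tree decomposition is *rainbow* if no bag repeats a color. The following facts are known [Bu74, KW92, dV23].

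**Proposition 1.**

1. A colored graph is triangulable if and only if it has a rainbow tree decomposition.
2. Triangulability is preserved by taking subgraphs and by gluing two graphs along a clique.
3. A triangulable graph has no cycle that uses only two colors.
4. PP, TCG and TMG reduce to each other in $\tilde O(n)$ time, with the same $k$ and output size $O(n)$.

An edge is *flexible* if both its ends have degree two.

**Lemma 1.** Replacing a flexible edge of a triangulable graph by a properly colored path with new inner vertices preserves triangulability.

*Proof.* See the appendix. ∎

**Edge Sets.** The *boundary* $\partial F$ of $F\subseteq E$ consists of the vertices incident with both $F$ and $E\setminus F$. The other vertices incident with $F$ are *interior*. For $\Omega\subseteq V$, an *$\Omega$-bridge* is either a single edge inside $\Omega$ or the set of all edges touching one component of $G-\Omega$. Thus $\partial F\subseteq\Omega$ exactly when $F$ is a union of $\Omega$-bridges. A component $C$ of $G-\Omega$ is a *full component* of $\Omega$ if $N(C)=\Omega$.

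**Matrix Multiplication.** Let $\eta(r)=\omega(r,1,1)-r-1$, where $\omega(r,1,1)$ is the rectangular matrix multiplication exponent. For any $\theta>\eta(r)$, a Boolean product with dimensions $q^r,q,q$, in any order, takes $O(q^{r+1+\theta})$ time. It is classical that $\eta(r)\to0$ [LR83]. Building on [OA26], Uznański proved $\eta(r)\le1/(4r)$ for $r\ge1$ [Uz26, Corollary 1.2]; see also [ABZ26].

**Hypotheses.** Vectors in $\{0,1\}^d$ are *orthogonal* if there is no coordinate in which all of them are 1. The problem $c$-OV asks whether one can pick orthogonal vectors, one from each of $c$ lists of $N$ vectors. The *OV hypothesis* (in moderate dimension) excludes time $N^{c-\epsilon}\operatorname{poly}(d)$ for all $c\ge2$ and $\epsilon>0$.

The *primal pathwidth SETH* (pw-SETH) [La25] concerns satisfiability of a 3-CNF formula $\varphi$, given with a path decomposition of width $w$ of its primal graph. It excludes time $(2-\epsilon)^w\operatorname{poly}(|\varphi|)$ for all $\epsilon>0$.

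## 3 Main Results

We state the results here and prove them in the following sections.

**Theorem 1.** For every $k\ge4$, TCG can be solved in $\tilde O(n^k)$ time. If $r\ge4$ is an integer, $k\ge50r$ and $\theta>\eta(r)$, then it can be solved in time
$$\tilde O\big(n^{k-2+1/r+5\theta}\big).$$

**Theorem 2.**

1. For every $k\ge4$, $(k-2)$-OV reduces in $O(Nd)$ time to TCG with $k$ colors.
2. For every $k\ge5$, 3-SAT with a path decomposition of width $w$ reduces in $2^{w/(k-3)}\operatorname{poly}(|\varphi|)$ time to TCG with $k$ colors.

Theorem 1 is proved in Sections 4–6, and Theorem 2 in Sections 7–8.

Let $e(k)$ be the infimum of all $c$ such that PP with $k$ genes can be solved in $O(n^c)$ time. By Proposition 1, TCG and TMG have the same exponent.

**Theorem 3 (Main Result).** For every $k\ge200$,
$$e(k)\le k-2+\frac{9}{4\lfloor k/50\rfloor}.$$
Under the OV hypothesis, $e(k)\ge k-2$ for every $k\ge4$. Under pw-SETH, $e(k)\ge k-3$ for every $k\ge5$.

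*Proof.* Apply Theorem 1 with $r=\lfloor k/50\rfloor$ and $\eta(r)\le1/(4r)$. The lower bounds follow from Theorem 2. ∎

The classical bound $\eta(r)\to0$ already gives $e(k)\le k-2+o(1)$.

## 4 Free and Cheap Sets

The usual dynamic program has a state for each separator of at most $k-1$ vertices. We can afford only about $n^{k-2}$ states. In this section we define the separators that we will store, and show that the others have a restricted structure.

**Lemma 2.** In $O(n^4)$ time we can reject $G$ or replace it by graphs of total size $O(n)$ that are all triangulable exactly when $G$ is. Each of them is properly colored and 2-connected, has treewidth less than $k$, and has $O(1+|\Omega|^2)$ $\Omega$-bridges for every vertex set $\Omega$.

*Proof.* See the appendix. ∎

From now on $G$ is such a graph. In particular, a set of $O(1)$ vertices contains the boundary of only $O(1)$ edge sets.

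By [BH98], we can compute a binary tree decomposition of width $O(1)$ and depth $O(\log n)$ in linear time. Assigning each edge to a bag yields a rooted binary tree of depth $O(\log n)$ whose leaves are the edges of $G$, such that the edge set below any node has $O(1)$ boundary vertices. We call these edge sets *regions*, and also view them as graphs.

A vertex $u$ is a *fork* of a region $R$ if there is a set $Z\ni u$ with $|Z|\le2$ such that three components of $R-Z$ each contain a neighbor of $u$ and a vertex of $\partial R$.

**Lemma 3.** Every region has $O(1)$ forks.

*Proof.* Fix $b_1,b_2,b_3\in\partial R$ and consider the forks whose three components contain these vertices. Let $u$ be one, with set $Z$ and components $D_i\ni b_i$. It has three *legs*: paths to $b_i$ inside $D_i+u$.

Let $u'\notin Z$ be another, with set $Z'$ and components $D'_i$. At most two of its legs meet $Z$, so $u'\in D_i$ for some $i$. Its other two legs must meet $Z$. Hence $Z$ has two vertices, one in each $D'_j$ with $j\ne i$. It follows that $D'_i\subseteq D_i$ and $u\notin Z'$.

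By symmetry, the second vertex of $Z'$ lies in some $D_j$ with $j\ne i$. So $u'$ is the only neighbor of $D'_i$, and it separates $b_i$ from the other two $b_j$.

If $D_i$ contained two such forks, both would lie on a path from $b_i$ to some $b_j$. Two legs of the earlier fork would then pass through the later one, which is impossible. So each triple has at most five forks. ∎

Fix an edge $e_v$ at each vertex $v$. Let $A(v)$ consist of the boundary vertices and forks of all regions whose parent contains $e_v$. Then $v\in A(v)$ and $|A(v)|=O(\log n)$, and all these sets can be computed in $\tilde O(n^3)$ time. Write $A(U)=\bigcup_{v\in U}A(v)$.

**Definition 1.** Distinct vertices $u,v$ form a *pinned pair* if $u\in A(v)$ or $v\in A(u)$. A set is *free* if it contains no pinned pair. A set $S$ is *cheap* if $|S|\le k+3$ and $S\subseteq A(A(U))$ for some $U$ with $|U|\le k-2$.

There are $\tilde O(n^{k-2})$ cheap sets, and subsets of cheap sets are cheap. A set of $k-1$ vertices that is not free is cheap.

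**Lemma 4.** Let $U$ be free, and let $\Omega\supseteq U$ with $|\Omega\setminus U|\le1$. Then $U$ is independent. For each $u\in U$, at most two $\Omega$-bridges are incident with both $u$ and another vertex of $U$.

*Proof.* Assume $|U|\ge2$. The edges $e_v$ for $v\in U$ are distinct, since $U$ is free. Let $R$ be the largest region that contains $e_u$ and none of the others. Its parent contains one of the others, so $u$ is neither a boundary vertex nor a fork of $R$.

A vertex $v\in U-u$ is not interior to $R$, since $e_v\notin R$. It is not in $\partial R$ either, since $\partial R\subseteq A(u)$. So every path from $u$ to $U-u$ has an inner vertex in $\partial R$, and $U$ is independent.

Given three bridges as in the statement, take such a path through each, with no inner vertex in $\Omega$, and follow it until it first meets $\partial R$. This shows that $u$ is a fork of $R$ with $Z=(\Omega\setminus U)+u$, a contradiction. ∎

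## 5 Derivations with Cheap Boundaries

In this section we show that triangulability can be certified using only edge sets with cheap boundary. To do so we assemble $G$ in a different order than its tree decomposition suggests. Constant-size labels record the checks that have been postponed.

An edge set $F$ is *good* if the graph $F$, with $\partial F$ made into a clique, is triangulable. It is a *chain* if it can be partitioned into good sets with boundaries $\{x_0,x_1\},\dots,\{x_{m-1},x_m\}$, where the $x_j$ are distinct and $\partial F=\{x_0,x_m\}$.

Let $g$ be a sufficiently large constant. A *label* for $F$ is a vertex-colored hypergraph with no isolated vertices and at most $g$ hyperedges, each of size less than $k$. Each hyperedge is tagged *good* or, if it has size two, possibly *chain*. The vertex set includes $\partial F$, and the other vertices are anonymous. So $F$ has $O(1)$ possible labels.

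A label is *correct* if it records the boundaries and kinds of the parts in a partition of $F$ into good sets and chains. We refer to a label with the single hyperedge $\partial F$ by its tag.

Given a label, make $\partial F$ and each good hyperedge into a clique, and replace each chain hyperedge by a properly colored path with new inner vertices. The label is *robust* if every graph obtained in this way is triangulable. For fixed $k$ the robust labels form a finite table, which is built into the algorithm.

Labels are derived by three rules.

- **Start.** A single edge gets the label *good*.
- **Union.** Labels of disjoint sets $F_1,F_2$ are glued along $\partial F_1\cap\partial F_2$ into a label of $F_1\cup F_2$, provided the result has at most $g$ hyperedges.
- **Simplify.** A robust label yields *good*. If $\partial F=\{x,z\}$, then *good* yields *chain*, and so does a label consisting of two chain hyperedges $\{x,y\},\{y,z\}$.

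**Lemma 5.** Every derived label is correct.

*Proof.* Only the rule for robust labels needs an argument. Split the chains of the partition into their good sets. The cliques on $\partial F$ and on the boundaries of all the good sets form a triangulable graph, by robustness. Glue each good set to this graph along its boundary. ∎

Fix an edge $e$. Then $G$ is triangulable exactly when $E-e$ is good.

A *step* is an application of the union rule. Its *sides* are $F_1$, $F_2$ and $F_3=E\setminus(F_1\cup F_2)$, and its *support* is $\Gamma=\partial F_1\cup\partial F_2\cup\partial F_3$. Each vertex of $\Gamma$ lies in at least two of these boundaries.

**Definition 2.** A step is *easy* if $\Gamma$ is cheap. It is *regular* if the following hold.

- **(R1)** All three boundaries are cheap, and $|\Gamma|\le k+3$.
- **(R2)** At most four vertices lie in all three boundaries.
- **(R3)** For each $i$ there is a set $S^*$ with $|S^*\setminus\Gamma|\le4$ and two distinct full components $C,C'$ such that, for all but at most five $v\in\partial F_i$, we have $v\in S^*$ and $F_i$ contains all edges from $v$ to $C$ or all edges from $v$ to $C'$.

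**Proposition 2.** If $k\ge7$ and $G$ is triangulable, then the label *good* for $E-e$ can be derived using only easy and regular steps.

The rest of this section proves the proposition.

### The Clique Tree

Take an inclusion-minimal properly colored triangulation of $G$, and a tree decomposition $T$ whose bags are its maximal cliques. The *adhesion* of an edge of $T$ is the intersection of its two bags. Assign each edge of $G$ to one bag containing it.

A *branch* of a subtree $K$ of $T$ is either a single edge assigned to a bag of $K$, or the set of all edges assigned to one component of $T-K$. The branches partition $E$. We need two standard properties of minimal triangulations (compare [BT01]).

**Lemma 6.**

1. The adhesion $S$ of adjacent bags $\Omega,\Omega'$ has distinct full components containing $\Omega\setminus S$ and $\Omega'\setminus S$.
2. Any two vertices of a bag lie in the boundary of a common branch of that bag.

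*Proof.* See the appendix. ∎

By part 1, the boundary of the branch across a tree edge is its adhesion. Moreover, every branch of a bag $\Omega$ contains an $\Omega$-bridge that is incident with the whole boundary of the branch. Say that a branch *links* $U$ if its boundary has at least two vertices of $U$. Lemma 4 gives:

> **(∗)** If $U\subseteq\Omega$ is free and $|\Omega\setminus U|\le1$, then each $u\in U$ is in the boundary of at most two branches of $\Omega$ that link $U$.

An edge of $T$ is *generic* if its adhesion is free and has $k-1$ vertices. All other adhesions are cheap. Deleting the non-generic edges splits $T$ into *blocks*.

Fix a block, and let $F_0$ be its branch containing $e$. We will derive *good* for $E\setminus F_0$ from the labels *good* of its other branches. The proposition then follows by induction towards the bag to which $e$ is assigned.

We will partition $E$ into $O(1)$ *parts*, one of which is $F_0$, and choose $g$ to bound their number. A *plan* is a tree whose leaves are the parts and whose inner nodes have degree three. Rooted at $F_0$, it prescribes steps that combine the labels of the other parts into a label of $E\setminus F_0$. We need this label to be robust and the steps to be easy or regular.

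Definition 2 is symmetric in the three sides, so the position of $F_0$ in the plan does not matter. If the boundaries of several parts lie in one cheap set, we can put them in a pendant subtree with only easy steps and treat their union as one leaf.

### Blocks without Generic Edges

Here the block is one bag $\Omega$, and the parts are its branches. The final label is robust because the vertices of $\Omega$ have distinct colors. If $\Omega$ is cheap, any plan works, so assume it is not.

If $\Omega$ is free, put $U=\Omega$. Otherwise $|\Omega|=k$, and the pinned pairs include neither two disjoint pairs nor a triangle, since either would make $\Omega$ cheap. (In a triangle, some vertex $u$ has all three in $A(A(u))$.) So all pinned pairs share a vertex $x$, and we put $U=\Omega-x$. In both cases $U$ is free and $|U|\ge k-1$.

Associate with each $u\in U$ the set of linking branches that have $u$ in their boundary. These sets have size at most two by (∗), and they intersect pairwise by Lemma 6. They have no common element, since that would give a generic edge. So they are exactly the three pairs from a triple $J_1,J_2,J_3$ of branches. As $U$ is independent, each $\partial J_i$ is an adhesion.

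Further branches exist only if $x$ does, and have boundary $\{u,x\}$ with $u\in U$. In that case choose a pinned pair $\{x,z\}$, say with $z\in\partial J_1\cap\partial J_2$. Group each further branch with one of $J_1,J_2$ that has its vertex $u$ in the boundary. For $i=1,2$, the set $\partial J_i+x$ misses a vertex of $U$ and contains a pinned pair, so it is cheap.

One step now joins the three groups. It satisfies (R1), and only $x$ can lie in all three boundaries. It satisfies (R3) with $S^*=\partial J_i$.

### Bags at a Generic Edge

Let $S$ be the adhesion of a generic edge at the bag $\Omega=S+w$. Consider the branches of $\Omega$ other than the one across this edge.

By (∗), those that link $S$ meet $S$ in disjoint sets. Adding singletons gives a partition of $S$ into *classes*, such that each branch has its boundary in one class plus $w$.

Every one of these branches that links $S$ has $w$ in its boundary. Otherwise it would supply an $S$-bridge besides those of the two full components, contradicting Lemma 4 for the set $S$. An adhesion is a proper subset of its bags, so $S$ itself is not a class. There are two cases.

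- **Split.** All classes have size at most $k-3$. Then we can group them into two sets, each with between $2$ and $k-3$ vertices. There is no second generic edge at $\Omega$.
- **Move.** Some class is $S-u$. Then $S'=S-u+w$ is the adhesion of another tree edge, which is the only other edge at $\Omega$ that can be generic. By Lemma 6, some branches have boundary $\{u,w\}$. Their union is the *piece* of this move. All remaining branches have their boundary in $S'$.

If $S'$ is generic in the second case, then the only remaining branch is the one across $S'$. Any other would violate (∗) for $U=S'$ at a vertex of $S\cap S'$.

### Blocks with Generic Edges

Such a block is therefore a path, which we read from left to right, and its inner bags are moves. List its generic adhesions in order, together with $S'$ at each end bag that is a move. This gives sets $S_0,\dots,S_m$, each obtained from the previous one by exchanging one vertex.

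Following the exchanges gives $k-1$ disjoint vertex sequences from $S_0$ to $S_m$. We call them *wires* and call their vertices *junctions*. Consecutive junctions are the boundary of a piece. A wire may consist of a single junction.

At the left end we define a set $P$, a partition of the wires into two groups, and an edge set for each group, called its *hub*.

- If the end bag is a split, then $P=\{w\}$. The two sets of classes give the groups, and their branches form the hubs.
- If it is a move, then $P$ is a pinned pair in $S_0$. The two wires starting in $P$ form one group, whose hub is empty. The other hub consists of the branches of this bag with boundary in $S_0$.

In both cases $P\subseteq A(x)$ for some vertex $x$, and each group has at most $k-3$ wires. The branches in a hub have their boundaries in $P$ together with the left ends of its wires, which is a cheap set.

Call these hubs $H_1,H_2$. Define $P',H'_1,H'_2$ in the same way at the right end. The vertices of $P\cup P'$ are *exceptional*.

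**The parts.** For each $S_t$, record the vector of colors on the $k-1$ wires. Protect the first, second and last move of each wire. While two equal vectors have no protected move between them, delete the moves between them. Then $O(1)$ moves survive, and each still introduces the color missing from the current vector.

Form a graph $M$ with one colored path per wire, having one edge per surviving move, and with cliques corresponding to $S_0\cup P$ and $S_m\cup P'$. The surviving moves give a rainbow path decomposition of $M$.

A *segment* consists of the piece of a surviving move and the pieces of the deleted moves that directly follow it on its wire. The first and last segments of a wire are single pieces, and all others correspond to flexible edges of $M$. If $F_0$ lies in a segment with several pieces, divide that segment into at most three so that the piece containing $F_0$ stands alone.

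The parts are the branches in the hubs, the branches in the piece containing $F_0$ (if any), and all other segments. Using steps with support of size at most three, each of these other segments gets the label *good* if it is one piece, and *chain* otherwise.

Every graph arising from the final label is a subgraph of a graph obtained from $M$ by replacing flexible edges with properly colored paths. By Lemma 1, this label is robust.

**The plan.** Number the right hubs so that at most $(k-1)/2$ wires lead from $H_1$ to $H'_2$ or from $H_2$ to $H'_1$. For $a=1,2$, start with $H_a$ and attach the segments of its wires one at a time, each wire from left to right. Then attach $H'_a$. Connect the two resulting subtrees by a *central* edge. Steps with an empty side are omitted.

Call the hubs and segments *members*. Along each wire they form a sequence of a left hub, segments and a right hub, with a junction between consecutive members. A junction is incident only with these two members, except that vertices of $P$ may also touch either left hub, and vertices of $P'$ either right hub. An exceptional vertex that is not a junction touches only the hubs at its end. No other vertex touches two members.

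So if the members are divided into two families, their common boundary lies in the union of:

- the junctions between separated consecutive members;
- the set $P$, if $H_1$ and $H_2$ are separated;
- the set $P'$, if $H'_1$ and $H'_2$ are separated.

At the central edge this set lies in $A(U)$ for some $U$ with $|U|\le(k-1)/2+2\le k-2$. At every other edge it has at most $k-3$ junctions besides one of $P,P'$. So all boundaries are cheap.

Consider a step that is not easy. If it attaches a segment, its support lies in $P$ together with one junction per wire and one extra junction. If it attaches a right hub, its support lies in $S_m\cup P\cup P'$. Either way, some set $S^*$ with one junction on each wire has $|\Gamma\setminus S^*|\le4$. This gives (R1). Since $|\Gamma|\ge k-1=|S^*|$, it also gives $|S^*\setminus\Gamma|\le4$. Only exceptional vertices can lie in three boundaries, which gives (R2).

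For (R3), take the left full component of $S_0$ from Lemma 6. By 2-connectivity, each piece contains a path between its two junctions. Extending along these paths shows that this component lies in a full component $C$ of $S^*$. The members to the left of $S^*$ form a union of $S^*$-bridges, so they contain all edges touching $C$. The same holds on the right for a component $C'$.

A non-exceptional $v\in S^*\cap\partial F_i$ touches just two members, and $F_i$ contains one of them. At most five vertices of $\partial F_i$ are exceptional or outside $S^*$. This gives (R3) and completes the proof of Proposition 2. ∎

## 6 An Algorithm for Triangulating Colored Graphs

In this section we prove Theorem 1. We first need fast access to edge sets.

**Lemma 7.** Let the edges have integer weights of $O(\log n)$ bits. After $\tilde O(n^2)$ preprocessing, edge sets with $O(1)$ boundary vertices have canonical names of $O(1)$ words. In $\tilde O(1)$ time we can compute their unions, differences, boundaries and weights, and list all edge sets with boundary in a given set of $O(1)$ vertices.

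*Proof.* See the appendix. ∎

The first claim of Theorem 1 follows. Perform all steps with $|\Gamma|\le k$ in order of $|F_1\cup F_2|$, simplifying whenever possible. This finds the derivation that treats each bag of $T$ separately.

For the second claim, we keep a table of derived labels for the $\tilde O(n^{k-2})$ edge sets with cheap boundary. There are too many regular steps to list, so we perform most of them in batches. Put $s=\lceil n^{1-1/r}\rceil$ and $h=8r$.

### Cells and Weights

There are $\tilde O(n^{1/r})$ maximal regions with at most $s$ edges, since each depth has $O(n/s)$ larger regions. Let $B$ be the union of their boundaries. The components of $G-B$ are *cells*. By Lemma 2 there are $\tilde O(n^{1/r})$ cells, each with $O(s)$ vertices and $O(1)$ neighbors.

A vertex of $\Gamma$ is *lonely* if it lies in a cell that contains no other vertex of $\Gamma$. A set $\Gamma$ of size at most $k+3$ is *crowded* if at least $10r$ of its vertices are not lonely. In any ordering of a crowded set, at least $5r$ vertices lie in $B$ or in the cell of an earlier vertex. Each of these has $\tilde O(n^{1-1/r})$ choices, so we can list all crowded sets in $\tilde O(n^{k-2})$ time.

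For every cell and every two of its neighbors, fix a path between them through the cell, and *mark* its first and last edges. Marked edges have weight $s$ and all others have weight 1. Write $\mu(F)$ for total weight. Then $\mu(E)=\tilde O(n)$.

**Lemma 8.** If a side $F_i$ of a regular step has at least eleven lonely boundary vertices, then $\mu(F_i)\ge s$.

*Proof.* Discard the at most five exceptions in (R3), and the at most four lonely vertices that share a cell with a vertex of $S^*\setminus\Gamma$. Two vertices $v,v'\in S^*$ remain. Let $D$ be the cell of $v$, and say that $F_i$ contains all edges from $v$ to $C$.

A path from $v$ through $C$ to $v'$ leaves $D$ at some $b\in C\cap N(D)$. Similarly there is $b'\in C'\cap N(D)$. The fixed path from $b$ to $b'$ must meet $S^*$, and can do so only in $v$. Its part from $b$ to $v$ ends with an edge of $F_i$ and has no inner vertex in $\Gamma$. So this part lies in $F_i$, including its marked edge. ∎

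### Batches

Call a set *slim* if it has at most $k+3$ vertices and lies in $A(A(U))$ for some $U$ with $|U|\le k-2-h$.

In any cheap set $S$ we can *reserve* at most ten vertices so that removing any $h$ unreserved vertices leaves a slim set. If $|S|\le k-2$, reserve nothing. Otherwise partition $S$ into exactly $k-2$ nonempty sets, each inside some $A(A(u))$, and reserve the vertices of the non-singleton sets.

Let $E(D)$ be the set of edges touching a cell $D$. A *local cut* is a set $L\subseteq E(D)$ such that $\partial L\cap D$ is a single vertex, its *pivot*. Its *type* records the color of the pivot, which neighbors of $D$ touch $L$, and which touch $E(D)\setminus L$. Each cell has $O(1)$ types, and there are $O(n)$ local cuts in total.

A *frame* consists of $h$ distinct cells, a type for each, and a positive integer $\lambda\le\mu(E)$. Its *rows* are the sets $\xi$ of weight $\lambda$ that are unions of one local cut of the given type from each cell. There are $\tilde O(n^{h/r+1})=\tilde O(n^9)$ frames, with $O(n^h)$ rows in total. We ignore frames without rows.

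Fix a frame, and let $Q$ be the union of its sets $E(D)$. For $X,Y\subseteq E\setminus Q$ we consider two kinds of steps.

- An **extension** unites $\xi\cup X$ with $Y\setminus X$ to give $\xi\cup Y$, where $X\subsetneq Y$.
- A **join** unites $\xi\cup X$ with $(Q\setminus\xi)\cup Y$ to give $Q\cup X\cup Y$, where $X\cap Y=\emptyset$.

In each kind, two of the three sets depend on $\xi$. The boundary of such a set consists of the $h$ pivots and a remainder, its *rim*, which is the same for all rows. We identify its possible labels across rows by renaming the pivots. The union rule commutes with this renaming.

A *batch* consists of a frame, a kind, a vertex set $W$, and integers $a,b$ with $a+b-|W|\le k+3-h$. Its index set $\mathcal X$ consists of the pairs of a set $X$ and a possible label of $\xi\cup X$, such that the rim is slim, has size $a$ and contains $W$. Define $\mathcal Y$ in the same way from $Y$, the other set depending on $\xi$, and $b$. We keep the batches in which both index sets are nonempty.

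Summing over the batches of one frame gives
$$\sum\big(|\mathcal X|+|\mathcal Y|\big)=\tilde O(n^{k-2-h}),\qquad \sum|\mathcal X||\mathcal Y|=O(n^{k+3-h}).\tag{1}$$
The first bound counts slim sets, and it also bounds the time needed to list the indices. The second holds because two rims in a batch together have at most $k+3-h$ vertices.

To *run* a batch, form the Boolean matrix $M_1$, indexed by rows and $\mathcal X$, that says which labels are currently in the table.

- For an extension, let $M_2$ be indexed by $\mathcal X\times\mathcal Y$. An entry is 1 if $X\subsetneq Y$ and some stored label of $Y\setminus X$ glues with the first label to give the second. Store the labels indicated by $M_1M_2$.
- For a join, define $M_2$ on rows and $\mathcal Y$ in the same way as $M_1$. For each nonzero entry of $M_1^{\mathsf T}M_2$ with $X\cap Y=\emptyset$, store the glued label, if the union rule permits it and the result has cheap boundary.

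Pad the number of rows $\rho$ to at least $n^{5r}$, and put $q=\min(|\mathcal X|,|\mathcal Y|,n^5)$. Cutting the product into products with dimensions $q^r,q,q$, a run takes time
$$\tilde O\big(\rho|\mathcal X||\mathcal Y|q^{\theta-1}\big)\le\tilde O\Big(\rho\,n^{5\theta}\big(|\mathcal X|+|\mathcal Y|+|\mathcal X||\mathcal Y|/n^5\big)\Big).\tag{2}$$
This includes reading and writing the table. Since $9+5r\le h$, the padded row counts of all frames sum to $\tilde O(n^h)$. By (1), running every batch once takes $\tilde O(n^{k-2+5\theta})$ time.

### The Schedule

Store *good* for every single edge. Then, for $t=1,\dots,\mu(E)$, do the following.

1. Perform all steps among table entries whose result has weight $t$ and whose support is cheap or crowded. Then simplify the labels of all sets of weight $t$ exhaustively, keeping the old labels as well.
2. If $s$ divides $t$, run every batch.
3. Let $z$ be the largest power of two dividing $t$. Run each extension batch restricted to the indices with
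$$t-z<\lambda+\mu(X)\le t<\lambda+\mu(Y)\le t+z,$$
unless one of the restricted index sets is empty.

Accept if $E-e$ has the label *good*.

*Proof (of Theorem 1).* Phase 1 takes $\tilde O(n^{k-2})$ time in total, after sorting its steps by weight. Phase 2 is executed $\tilde O(n^{1/r})$ times. In phase 3, each index qualifies for at most one $t$ per value of $z$. So we can distribute the indices to their runs in advance, and (1) and (2) bound this phase up to a logarithmic factor. The total is $\tilde O(n^{k-2+1/r+5\theta})$.

Every stored label is derivable, so by Lemma 5 the algorithm accepts only triangulable graphs.

Conversely, take the derivation from Proposition 2. We show by induction on weight that each of its labels for a set $F$ is stored by the end of phase 1 at time $\mu(F)$. It suffices to consider a regular step whose support is neither cheap nor crowded. Say $\mu(F_1)\ge\mu(F_2)$. We must find a run that performs this step at a time in
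$$I=[\,\mu(F_1),\ \mu(F_1)+\mu(F_2)\,).$$

The support has at least $k-1$ vertices. By (R2), at least $k-10r-4\ge3(h+20)$ of them are lonely and lie in exactly two boundaries. So some pair of boundaries shares $h+20$ such vertices. If $\mu(F_2)<s$, Lemma 8 lets us take the pair $\partial F_1,\partial F_3$. Choose $h$ of the shared vertices that are unreserved in both boundaries.

For the cell $D$ of a chosen vertex, the two sides partition $E(D)$ into two local cuts, because $D$ is connected and contains no other vertex of $\Gamma$. Both rims are slim, and together they have at most $k+3-h$ vertices. So the step belongs to a batch, with $W$ the intersection of the rims. It is a join for the pair $F_1,F_2$ and an extension otherwise.

If $\mu(F_2)\ge s$, then $I$ contains a multiple of $s$, and phase 2 performs the step. Otherwise the step is an extension with $F_1=\xi\cup X$. Choose $t\in I$ with the largest $z$. The numbers $t\pm z$ are multiples of $2z$, so they lie outside $I$. Hence phase 3 performs the step at time $t$. ∎

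## 7 Tapes and Probes

We now turn to hardness. In this section we show that $p+3$ colors suffice to simulate a packing problem with $p$ queues. Fix $p\ge1$ and put $\beta=p(p+1)+1$.

> **Queue Packing**
> **Input:** $p$ queues of items with integer sizes in $[\beta,\beta+p+1]$, and a sequence of bins with integer capacities, all written in unary. Some bins are *strict*, and these have capacity in $[p\beta,\ p(\beta+p+1)]$.
> **Question:** Can all items be packed within the capacities, using non-decreasing bins along each queue, so that every strict bin gets an item from every queue?

Since $(p+1)\beta>p(\beta+p+1)$, a strict bin gets exactly one item from each queue.

**Definition 3.** A *tape* has two own colors and consists of a sequence of vertices in these colors, called *joints*. Consecutive joints of different colors are joined by a *plain edge*. Consecutive joints of the same color are joined by a *probe*: two new vertices, each adjacent to both joints. One of them has the other own color. The other, the *tip*, has a third color $c$, and we speak of a $c$-probe.

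The path along a tape that avoids the tips is its *spine*. It alternates between the own colors. The path through all tips is its *bypass*.

**Proposition 3.** Queue Packing reduces in linear time to TCG with $p+3$ colors.

*Proof.* The colors are $0,1,\dots,p$, $\mathsf{even}$ and $\mathsf{odd}$.

The tape of queue $i$ has own colors $i$ and $0$, and starts with color $i$. For each item of size $q$ it has a plain edge, then $2q+1$ probes with tips $\mathsf{odd},\mathsf{even},\dots,\mathsf{odd}$, then a plain edge.

The *clock* tape has own colors $\mathsf{even}$ and $\mathsf{odd}$, and starts with $\mathsf{even}$. For each bin of capacity $\kappa$ it has a $0$-probe followed by $2\kappa$ plain edges. In a strict bin we insert an $i$-probe after plain edge number $2i\beta$, for $i=1,\dots,p$. The clock ends with one more $0$-probe.

Finally, we make the first joints of all tapes into a clique, and likewise the last joints.

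**First Direction.** Given a packing, we build a path decomposition by keeping one current joint per tape and advancing one tape at a time. Crossing a plain edge needs both own colors of that tape. Crossing a probe takes two bags and also needs the color of the tip.

For each bin, cross its $0$-probe while all queue tapes are between items. Then process its items one at a time, in order of queue number and in order within each queue. For an item of size $q$, cross its first plain edge, then alternate its $2q+1$ probes with $2q$ plain clock edges, and cross its last plain edge. Each tip differs in color from the current clock joint. After the last item, cross the unused clock edges of the bin.

In a strict bin with sizes $q_1,\dots,q_p$ we have
$$\sum_{j<i}q_j\le(i-1)(\beta+p+1)<i\beta\le\sum_{j\le i}q_j.$$
So the clock reaches its $i$-probe while tape $i$ is at color $0$, and can cross it immediately. After the last bin, cross the final $0$-probe. All bags are rainbow.

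**Second Direction.** In a rainbow tree decomposition, take the path from a bag with all first joints to a bag with all last joints. We call its nodes *times*. Each vertex $v$ is *present* during an interval $I(v)$ of times. At every time, every spine and every bypass has a vertex present.

Every spine vertex $v$ is present at some time, as observed in [dV23]. Otherwise the bag on the path nearest to the bags containing $v$ would meet the spine both before and after $v$. Joining these two vertices would keep the graph triangulable and create a two-colored cycle.

On a spine $v_0v_1\dots$, consecutive intervals intersect by the Helly property of subtrees, and intervals of the same color are disjoint. It follows by induction that $I(v_{j+2})$ lies after $I(v_j)$. This holds for $j=0$. If it holds for $j$, then $I(v_{j+1})$ contains the start of $I(v_{j+2})$, which forces it for $j+1$.

For a probe between joints $u,u'$, its *moment* is the last time of $u$. Its *window* runs from then to the first time of $u'$, inclusive. Both inner vertices of the probe are present throughout the window. The clock always uses $\mathsf{even}$ or $\mathsf{odd}$, and it uses both at the moments of its own probes. So the windows of queue probes are pairwise disjoint and contain no moment of a clock probe.

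The *span* of an item runs from the first to the last time at which one of its joints of color $0$ is present. It is covered by the intervals of these joints and the windows of its probes.

Spans are pairwise disjoint. Indeed, if one item started during the span of another, the interval of its first $0$-joint would lie in a window of the other item. That window would then meet its own first window.

Similarly, no moment of a $0$-probe lies in a span. At the moment of an $i$-probe with $i\ge1$, the spine of tape $i$ must use color $0$. So this moment lies in the span of an item of queue $i$.

At time $t$, consider the first clock spine vertex whose interval has not ended before $t$. This vertex is present. Let the *reading* be the number of plain edges before it. The reading never decreases, and at the moment of a clock probe it equals the number of plain edges before that probe.

At the moment of a queue probe, the queue tapes use all of the colors $0,\dots,p$. So no clock tip is present, and hence a clock joint is. It is the only clock vertex present, and its color is opposite to that of the tip. The parity of the reading therefore alternates along the probes of an item. Over the span of an item of size $q$, the reading grows by at least $2q$.

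The reading is constant before the first $0$-probe and after the last. So each span lies between the moments of two consecutive $0$-probes, and we put the item in the corresponding bin. There the reading grows by exactly twice the capacity, so the items fit. The order of each queue is respected, and the $i$-probes give every strict bin an item from every queue. ∎

## 8 Hardness of Triangulating Colored Graphs

In this section we prove Theorem 2. Both reductions use a small programming language.

A *program* consists of $p$ queues of vectors in $\{0,1\}^d$ and a sequence of instructions. A *run* first discards any prefix of each queue and then executes the instructions, ignoring leftover vectors.

- $\mathrm{check}(y)$ removes the first vector of every queue. These vectors together with $y$ must be orthogonal.
- $\mathrm{skip}$ removes the first vector of at most one queue, chosen freely.

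Every skip must stand between two checks.

**Lemma 9.** A program with $m$ vectors and instructions can be turned in $O(md)$ time into a graph with $p+3$ colors that is triangulable exactly when the program has a run.

*Proof.* We reduce to Queue Packing. Encode a vector $x$ by $d+1$ items: a *marker* of size $\beta+p+1$, followed by items of sizes $\beta+x[1],\dots,\beta+x[d]$.

Encode $\mathrm{check}(y)$ by $d+1$ strict bins. The first has capacity $p(\beta+p+1)$, and the others have capacities $p\beta+p-y[j]$ for $j=1,\dots,d$. Encode a skip by an ordinary bin of capacity $(d+1)(\beta+p+1)$. Add an ordinary bin at each end that is large enough for all items.

A check takes $d+1$ consecutive items from each queue. Exactly one of them is a marker, and it fits only in the first bin. So the check takes one whole vector from each queue, and the capacities express orthogonality.

The bin of a skip thus receives whole vectors. It has room for any one vector but not for two, because $p+1<\beta$. ∎

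*Proof (of Theorem 2, part 1).* Let $p=k-3$. Write the $p+1$ lists as $x_{i,1},\dots,x_{i,N}$ for $i=0,\dots,p$, and read the second index modulo $N$. We add two coordinates.

Each queue consists of triples numbered $j=0,\dots,2N$. For $i\ge2$, triple $j$ of queue $i$ is three copies of $(x_{i,j},1,1)$. Triple $j$ of queue 1 is
$$(\mathbf 0,0,1),\quad(x_{1,j},1,1),\quad(\mathbf 0,1,0).$$
Put $y_0=(\mathbf0,1,0)$ and $y_{N+1}=(\mathbf0,0,1)$, and put $y_j=(x_{0,j},0,0)$ for $1\le j\le N$. The program is $\mathrm{check}(y_0)$ followed, for $j=1,\dots,N+1$, by
$$\mathrm{check}(\mathbf0),\ \mathrm{check}(\mathbf0),\ \mathrm{skip},\ \mathrm{check}(y_j).$$

In a run, let $t_j$ be the zero-based position in queue 1 that is used by $\mathrm{check}(y_j)$. The extra coordinates force $t_0\equiv0$ and $t_{N+1}\equiv2\pmod3$. Since $t_j-t_{j-1}\in\{3,4\}$, some $j\in\{1,\dots,N\}$ has $t_j\equiv1$. That check exhibits orthogonal vectors from the $p+1$ lists.

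Conversely, let $x_{0,j_0},\dots,x_{p,j_p}$ be orthogonal, with $1\le j_0\le N$. Discard $(j_i-j_0)\bmod N$ triples from queue $i$. Let queue 1 use the skips just before $\mathrm{check}(y_{j_0})$ and $\mathrm{check}(y_{j_0+1})$, and leave all other skips unused. Then $\mathrm{check}(y_j)$ sees the first vector of a triple of queue 1 if $j<j_0$, the chosen vectors if $j=j_0$, and the third vector of a triple if $j>j_0$. All checks succeed. The program has size $m=O(N)$, so Lemma 9 completes the proof. ∎

*Proof (of Theorem 2, part 2).* Let $p=k-3\ge2$. Assign the variables to $w+1$ one-bit slots so that variables sharing a bag get different slots. Sweeping the decomposition turns satisfiability into polynomially many operations of two kinds: set a slot freely, or test a clause on the slots. Distribute the slots over $p$ registers of $b=\lceil(w+1)/p\rceil$ bits, and put $N=2^b$.

The position of a queue modulo $4N$ has $b+2$ bits. Use one coordinate for each clause with at most $2p$ literals over the position bits of all queues. A vector has a 1 in this coordinate exactly when its own position satisfies none of the literals that concern its queue. A check can then test any conjunction of these clauses.

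The *offset* of a queue is its position minus the number of earlier checks, modulo $4N$. Its *residue* is the offset modulo 4. Offset $4v$ represents register value $v$, and the first check requires all residues to be 0. Any check can impose any condition on the residues. After padding the number of checks to a multiple of $4N$, a check can also test a 3-clause on the bits of the offsets.

To set bit $j$ of register $i$ freely, we optionally flip it from 0 to 1 and then optionally from 1 to 0. A flip adds $a=2^j$ or $a=N-2^j$, respectively, modulo $N$. We use another queue $i'$ as a flag. Each skip below is followed by a check that fixes the residues, and hence the offsets, of the queues not mentioned.

1. Two skips let $i'$ move, ending at residue 0 or 2. We then test that residue 2 implies that the bit has the required old value.
2. There are $4a$ skips. After the $t$-th, the residues of $(i',i)$ must be $(0,0)$ or $(2,t\bmod4)$. So register $i$ gains $a$ if the flag is 2, and is unchanged otherwise.
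3. Two skips let $i'$ move, ending at residue 2. Then $4N-2$ skips each force $i'$ to move, which restores its original offset.

The program has $N\operatorname{poly}(|\varphi|)$ instructions. Queues of that length plus $4N$ suffice, and the dimension is polynomial in $w$. Lemma 9 completes the proof. ∎

## 9 Future Research

Under the OV hypothesis, we have determined $e(k)$ up to a term that vanishes as $k$ grows. We have not determined it exactly for any single $k\ge4$. For $4\le k<200$ our results give only $k-2\le e(k)\le k$, although we did not optimize the threshold. The first open case is whether four colors can be handled in nearly quadratic time.

It is also open whether the term $O(1/k)$ can be removed, and whether an exponent below $k$ is possible without fast matrix multiplication. Finally, one could try to raise the bound under pw-SETH from $k-3$ to $k-2$.

## Appendix: Remaining Proofs

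*Proof (of Lemma 1).* Let $xy$ be the edge. First suppose that the path uses at least three colors. Together with $xy$ it forms a properly colored cycle with at least three colors, and every such cycle is triangulable. Indeed, if some color occurs once, join its vertex to all others. Otherwise take a vertex whose neighbors differ in color, join these neighbors, and apply induction to the shorter cycle, which has the same colors. Now glue the cycle to the graph along $xy$ and delete $xy$.

Next suppose that the path uses two colors. In a rainbow tree decomposition, let $X$ be a bag containing $x$ and its other neighbor, and define $Y$ similarly for $y$. By the Helly property, some bag $Z$ on the path from $X$ to $Y$ contains both $x$ and $y$. Keep $x$ only in the bags from $X$ to $Z$, and $y$ only in those from $Z$ to $Y$. Replace $Z$ by a sequence of copies in which the successive edges of the new path take the place of $xy$. Attach the side of $X$ to the first copy and the side of $Y$ to the last. The result is a rainbow tree decomposition of the new graph. ∎

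*Proof (of Lemma 2).* Two vertices joined by more than $k$ internally disjoint paths share a bag in every rainbow tree decomposition, so we may make them adjacent. Do this exhaustively, rejecting if the number of edges exceeds $k|V|$. Each of the $O(n)$ rounds takes $O(n^3)$ time by augmenting paths. Also reject if the coloring is improper or the treewidth is at least $k$, which can be tested in linear time [Bo96].

Next, decompose the graph along clique separators into at most $|V|$ induced subgraphs without clique separators, in $O(n^2)$ time [Ta85]. Cliques have at most $k$ vertices, so the total size is $O(n)$. By Proposition 1 the subgraphs can be treated separately. Those with at most two vertices are triangulable, and the others are 2-connected.

In one of these subgraphs, suppose that deleting $\Omega$ leaves several components. No component has a clique as its neighborhood, so each has two non-adjacent neighbors in $\Omega$. Each such pair serves at most $k$ components. This bounds the number of bridges. ∎

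*Proof (of Lemma 6).* Let $G^+$ be the triangulation.

1. Delete from $G^+$ every edge that lies neither in $S$ nor in $N_G[D]$ for a component $D$ of $G-S$. The result contains $G$. It is triangulated, because it is glued from induced subgraphs of $G^+$ along cliques. By minimality, nothing was deleted. So the nonempty clique $\Omega\setminus S$ lies in one component, and this component is full. The same holds for $\Omega'\setminus S$, and $S$ separates the two.
2. If $u,v\in\Omega$ share another bag, they share an adhesion at $\Omega$. Otherwise, replacing $\Omega$ by adjacent bags $\Omega-u$ and $\Omega-v$ shows that $G^+-uv$ is triangulated. So $uv$ is an edge of $G$, and it is assigned to $\Omega$. ∎

*Proof (of Lemma 7).* For each region $R$, precompute the $O(1)$ $\partial R$-bridges inside it, which we call its *atoms*. Store their weights, boundaries and least edges in a fixed order, and the atom of each edge of $R$.

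Let $|\Omega|=O(1)$. The regions with an interior vertex in $\Omega$ lie on at most $|\Omega|$ paths from the root. The maximal other regions therefore partition $E$ into $O(\log n)$ sets. Merging those of their atoms that share a vertex outside $\Omega$ gives the $\Omega$-bridges, with their weights, boundaries and least edges. We can also locate any given edge among these bridges in $\tilde O(1)$ time.

Name $F$ by $\partial F$ and the least edge of each $\partial F$-bridge in $F$. To operate on several named sets, let $\Omega$ be the union of their boundaries and test one edge from each $\Omega$-bridge for membership. ∎
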